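# A short proof that mailbox synchronizability is PSPACE-complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** Delpy, Muscholl and Sutre proved that it is PSPACE-complete to decide whether every execution of a finite-state mailbox system can be rescheduled into send–receive rounds of unbounded size. We give a short, self-contained proof. From a shortest counterexample we delete the receive of the *last matched send*. The counterexample can then be encoded as a word satisfying four conditions, which a two-way finite automaton of polynomial size checks directly.

## 1. Introduction

In a mailbox system each process has one FIFO queue for all its incoming messages. A *round* consists of sends followed by receives of messages sent in that round. A system is *synchronizable* if each of its executions can be rescheduled into an execution that is a sequence of rounds. Rounds may be arbitrarily long, and messages may remain unreceived.

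**Theorem.** *Deciding whether a communicating finite-state machine is synchronizable under mailbox semantics is PSPACE-complete. For a machine with $n$ processes and description length $N$, non-synchronizability is decidable in nondeterministic space $O(n\log N)$. In particular, for fixed $n$ the problem is in NL.*

### Previous work

Bouajjani, Enea, Ji and Qadeer [2] introduced a version of synchronizability with rounds of bounded size, and studied it using conflict graphs and minimal violations. Di Giusto, Laversa and Lozes corrected that analysis [4] and showed that the existence of a bound is decidable [5]. Bollig et al. [1] introduced the present notion, as *strong* synchronizability. They obtained EXPTIME upper bounds for synchronizability problems using dynamic logic and special tree-width.

PSPACE-completeness is the main theorem of Delpy, Muscholl and Sutre [3], who also note the NL bound. To my knowledge theirs is the only previous proof. Its upper bound has four parts:

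- automata that simulate rounds by guessing intermediate global states;
- a decomposition of executions into atomic factors, with lemmas describing how one more receive merges factors;
- an automaton with $n^{O(n^3)}$ states that recognizes atomic rounds through "well-labelings" of bounded size;
- complemented automata for causal paths, which ensure that the guessed counterexample respects mailbox semantics.

### What is new

The contribution is a simpler proof of the upper bound. It rests on two changes.

1. **A different receive is deleted.** In [3] one deletes the last action of a shortest counterexample and reschedules the rest. One must then test, by a global analysis of causality, whether that action can be restored. We delete the receive of the last matched send. It then suffices to forbid a pattern of two sends on one process, condition (W2) below. This replaces the fourth part.
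2. **The encoding is read by a two-way automaton.** It runs each process separately and follows a cycle of the conflict graph arc by arc. This replaces the first three parts.

As a by-product, the factor $n^{O(n^3)}$ disappears and the algorithm has $N^{O(n)}$ configurations.

The other ingredients are known in substance, and we prove them here.

- Lemma 1 is the conflict-graph criterion of [2, 4], with the arcs from matched to unmatched messages used in [4, 1, 3].
- Rounds are encoded by tagged sends, as in [5, 3].
- Two-way automata were used on linearizations of bounded-channel executions by Mennicke [9].
- The emptiness test is a version of crossing sequences [10] that keeps sets instead of sequences, as Kapoutsis does [7].
- The lower bound is the reduction of [3], with details supplied.

We use three classical results without proof: NPSPACE = PSPACE [11], NL = coNL [6, 12], and the PSPACE-completeness of deciding whether given finite automata accept a common word [8].

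## 2. Definitions

An *action* is a *send* $p!q(m)$, performed by process $p$, or a *receive* $q?p(m)$, performed by process $q$. Here $p\ne q$, and $m$ ranges over a finite set. Let $S$ and $R$ be the sets of sends and receives. Occurrences of actions in a word are *events*. Two words are *equivalent*, written $u\equiv v$, if each process performs the same sequence of actions in both. We identify their events accordingly.

A *communicating finite-state machine* $\mathcal A$ has, for each process $p$, a finite transition system $\mathcal A_p$ with an initial state, labelled by actions of $p$. A word is *locally executable* if, for every $p$, its subsequence of actions of $p$ labels a path of $\mathcal A_p$ from the initial state.

A *pairing* of a word assigns to each receive $q?p(m)$ its own send $p!q(m)$. These sends are *matched*, and the others are *unmatched*. A *message* is a send together with its receive, if it has one. A word is *viable* if it has a pairing such that:

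- **(V1)** every receive comes after its send;
- **(V2)** for every process $t$, the matched sends to $t$ occur in the order of their receives, and before all unmatched sends to $t$.

This is the FIFO rule: the $k$-th receive of $t$ consumes the $k$-th send to $t$. It also forces the $k$-th receive of $t$ *from $p$* to be paired with the $k$-th send from $p$ to $t$. So the pairing of a viable word is unique, and equivalent viable words have the same pairing.

A *trace* of $\mathcal A$ is a viable, locally executable word. A viable word is *synchronous* if it can be cut into factors from $S^*R^*$, called *rounds*, so that every message lies within one round. A viable word is *synchronizable* if it is equivalent to a synchronous word. The machine $\mathcal A$ is *synchronizable* if all its traces are.

This is the `mb`-synchronizability of [3]. There a synchronous word is defined as a product of viable words from $S^*R^*$ in which no process receives after a factor that leaves a send to it unmatched. Both definitions say that the word is viable and that the mailbox of $t$ is empty at the start of every round in which $t$ receives.

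## 3. The conflict graph

Let $u$ be a word with a pairing. Its *conflict graph* $G(u)$ has the messages as vertices. There is an arc $x\to y$ if

- **(P)** an event of $x$ precedes an event of $y$ on the same process, or
- **(M)** $x$ is matched, $y$ is unmatched, and they have the same destination.

The arc is *strict* if the receive of $x$ precedes the send of $y$ on the same process. A *bad cycle* is a closed walk containing a strict arc. The graph depends only on the pairing and on the order of events on each process.

**Lemma 1.** *A viable word $u$ is synchronizable if and only if $G(u)$ has no bad cycle.*

*Proof.* Suppose $u\equiv v$ with $v$ synchronous, so that $G(u)=G(v)$. Number each message by its round in $v$. The number cannot decrease along a (P)-arc, nor, by (V2), along an (M)-arc. It increases along a strict arc, because rounds lie in $S^*R^*$. So there is no bad cycle.

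Conversely, suppose there is no bad cycle. Then no walk uses a strict arc twice, so we can define $\rho(x)$ as the largest number of strict arcs on a walk ending at $x$. This number never decreases along an arc, and it increases along a strict arc. Give the send of $x$ the key $2\rho(x)$ and its receive the key $2\rho(x)+1$. Sort the events by key, breaking ties by their order in $u$, and call the result $v$.

By (P) and the definition of strict arcs, keys never decrease along a process. Hence $v\equiv u$. The keys also give (V1). If $x$ is matched and $y$ is sent later in $u$ to the same destination, then $x\to y$: by (P) if $y$ is matched, and by (M) otherwise. So $x$ is still sent before $y$ in $v$, which gives (V2). Finally, the events with keys $2i$ and $2i+1$ form a round. Thus $v$ is synchronous. ∎

## 4. Encoding a counterexample

A *letter* is a send tagged *now*, *never* or *late*. The tag says whether the message is received in its own round, not at all, or at the very end. A *code* is a word
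$$w=w_1\,\#\,w_2\,\#\cdots\#\,w_k,$$
where each *block* $w_i$ is a sequence of letters and exactly one letter of $w$ is late.

The *expansion* $\widehat w$ is obtained as follows. For each block in turn, write the sends of all its letters and then the receives of its now letters, both from left to right. After the last block, write the receive of the late letter. Pair the events that come from the same letter. The messages of $\widehat w$ are thus the letters of $w$, and the unmatched ones are the never letters. The word $\widehat w$ need not be viable.

Let $q$ be the destination of the late letter. The code $w$ is a *witness* if:

- **(W1)** no now letter comes after a never or late letter with the same destination;
- **(W2)** after a never letter with destination $q$, there is no now or late letter with the same sender;
- **(W3)** $\widehat w$ is locally executable;
- **(W4)** $G(\widehat w)$ has a bad cycle through the late letter.

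**Lemma 2.** *$\mathcal A$ is not synchronizable if and only if it has a witness.*

*Proof.* ($\Rightarrow$) Let $u$ be a shortest non-synchronizable trace. It contains a receive, since a word of sends is a single round. Let $s$ be the **last matched send** of $u$, let $r$ be its receive, and let $q$ be the process performing $r$.

We claim that $r$ is the last event of $q$. By (V2) it is the last receive of $q$. So if the claim fails, the last event $e$ of $q$ is a send after $s$, and is therefore unmatched. Deleting $e$ leaves a shorter trace, which is equivalent to a synchronous word. Appending $e$ to that word as a new round gives a synchronous word equivalent to $u$, a contradiction.

Deleting $r$ from $u$ therefore leaves a locally executable word. It is viable, with $s$ as the first unmatched send to $q$. By minimality it is equivalent to a synchronous word $v$. Form a code $w$ whose blocks list the sends of the rounds of $v$. Tag $s$ late, and tag every other send now or never according to whether it is matched. In each round of $v$, each process receives its messages in the order in which they were sent. Hence $\widehat w\equiv vr\equiv u$, and $\widehat w$ has the same pairing as $u$. We check the four conditions.

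- (W1) follows from (V2) for $v$.
- In $u$, every unmatched send to $q$ comes after $s$, and no matched send comes after $s$. The sends of each process have the same order in $w$ as in $u$. This gives (W2).
- (W3) holds because $\widehat w\equiv u$.
- By Lemma 1, $G(\widehat w)=G(u)$ has a bad cycle and $G(v)$ has none. These graphs have the same arcs, and the same strict arcs, between messages other than that of $s$. So the cycle passes through the late letter, which is (W4).

($\Leftarrow$) Let $w$ be a witness whose late letter has destination $q$. By construction and (W1), the word $\widehat w$ satisfies (V1) and (V2), with one possible exception: unmatched sends to $q$ may precede the late send.

Call an event *postponed* if it is an unmatched send to $q$, or comes after such a send on the same process. Move all postponed events to the end, keeping their order, and call the result $u$. The postponed events form a suffix on each process, so $u\equiv\widehat w$.

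By (W2), no matched send is postponed. So every receive still follows its send, the matched sends keep their order, and no unmatched send moves ahead of a matched one. Moreover, all unmatched sends to $q$ now follow all matched sends. Thus $u$ satisfies (V1) and (V2) with the pairing of $\widehat w$.

By (W3), $u$ is a trace. By (W4), the graph $G(u)=G(\widehat w)$ has a bad cycle. By Lemma 1, $u$ is not synchronizable. ∎

## 5. The upper bound

A *two-way automaton* is a nondeterministic finite automaton with a read-only tape $\vdash w\dashv$. A transition reads the current cell, changes the state, and moves the head by $-1$, $0$ or $+1$ without leaving the tape. A *configuration* is a cell together with a state. The automaton starts on $\vdash$ in its initial state, and accepts by reaching $\dashv$ in its final state.

**Lemma 3.** *From $\mathcal A$ one can compute, in logarithmic space, a two-way automaton $\mathcal M$ that accepts exactly the witnesses. Every witness has an accepting run that visits each cell $O(n)$ times.*

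*Proof.* The alphabet consists of $\#$ and the tagged versions of the sends occurring in $\mathcal A$. The automaton performs the following tests one after another.

*Being a code, (W1) and (W2).* One sweep checks that there is exactly one late letter and records its destination $q$. One sweep for each destination checks (W1). One sweep for each sender checks (W2).

*Moving through $\widehat w$.* For the remaining tests, an event of $\widehat w$ is represented by placing the head on its letter and storing a mode, "send" or "receive". To list the events in order, sweep a block in send mode and return to its start. Then sweep it in receive mode, stopping only at now letters, and go on to the next block. After the last block, go to the late letter in receive mode. The head position and the mode determine how this traversal continues. So $\mathcal M$ can step from any event of $\widehat w$ to the next using a constant number of states.

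*(W3).* For each process $p$ in turn, traverse $\widehat w$ and simulate $\mathcal A_p$ on the actions of $p$.

*(W4).* Start on the late letter with a flag unset. Repeatedly follow an arc of $G(\widehat w)$ by one of two nondeterministic moves.

- (P): Choose an event of the current letter, and remember its process and mode. Step forward through $\widehat w$ one or more times, and stop at an event of the same process. If the move went from a receive to a send, set the flag.
- (M): If the current letter is now or late, remember its destination, and move to any never letter with that destination.

The test succeeds when a move ends on the late letter with the flag set. This is possible exactly when (W4) holds.

A state stores only a constant number of bits, process names and local states. So $\mathcal M$ has polynomial size, and its transitions can be listed in logarithmic space. The tests before (W4) consist of $O(n)$ passes, each visiting every cell $O(1)$ times. The test for (W4) has $O(n)$ states, so a shortest successful run of it visits every cell $O(n)$ times. ∎

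By Lemmas 2 and 3, it remains to decide whether $\mathcal M$ accepts some word. It is classical that this can be done in polynomial space. Here is a proof.

Fix an input word. The configuration graph has one edge for each cell and each transition that reads the symbol in that cell. Call a set $F$ of edges *balanced* if out-degree minus in-degree in $F$ equals $1$ at the initial configuration, $-1$ at the accepting configuration, and $0$ elsewhere.

An accepting run with its loops erased gives a balanced set. Conversely, given a balanced set, start at the initial configuration and follow unused edges of the set for as long as possible. One can get stuck only at the accepting configuration. So the word is accepted if and only if a balanced set exists.

Let $F_i$ be the set of transitions that $F$ uses at cell $i$. The balance conditions at cell $i$ involve only $F_{i-1}$, $F_i$ and $F_{i+1}$. We can therefore guess the tape symbols and the sets $F_i$ from left to right, checking balance while storing only three consecutive sets.

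By Lemma 3 it suffices to guess sets of $O(n)$ transitions, each written with $O(\log N)$ bits. Hence non-synchronizability is decidable in nondeterministic space $O(n\log N)$. Synchronizability is thus in PSPACE by [11], and in NL for fixed $n$ by [6, 12].

## 6. The lower bound

Let $B_1,\dots,B_k$ be finite automata over $\Sigma$, and let $\star\notin\Sigma$. We build in polynomial time a machine with processes $0,1,\dots,k+2$. Write $p=k+1$ and $q=k+2$.

- Process $0$ sends arbitrary symbols of $\Sigma\cup\{\star\}$ to process $1$.
- Process $i$, for $1\le i\le k$, repeatedly receives a symbol from $i-1$ and forwards it to $i+1$, running $B_i$ on the symbols from $\Sigma$. It can receive $\star$ only in an accepting state of $B_i$, and it halts after forwarding $\star$.
- Process $p$ receives symbols from $k$ until it receives $\star$. It then performs $p!q(a)\;p?q(b)\;p!q(c)\;p?q(d)$.
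- Process $q$ performs $q!p(b)\;q!p(d)\;q?p(a)$.

Suppose all the $B_i$ accept a word $z$. Pass $z\star$ along the chain from $0$ to $p$, one symbol at a time. All mailboxes are then empty. Continue with
$$p!q(a)\;\;q!p(b)\;\;q!p(d)\;\;q?p(a)\;\;p?q(b)\;\;p!q(c)\;\;p?q(d).$$
The conflict graph of this trace contains the cycle $a\to b\to c\to d\to a$, in which $b\to c$ is strict. By Lemma 1 the machine is not synchronizable.

Suppose instead that the $B_i$ accept no common word, and consider any trace. Process $p$ never receives $\star$, since otherwise processes $1,\dots,k$ would all have forwarded the same word $z\star$, with $z$ accepted by every $B_i$. So $q$ performs only unmatched sends.

Give the $j$-th message from $i$ to $i+1$, for $0\le i\le k$, the rank $(j,i)$, and order ranks lexicographically. Rank the messages of $q$ above all others, in the order in which they are sent. Ranks increase along every process. In each mailbox, matched messages rank below unmatched ones. So every arc increases the rank, and the conflict graph is acyclic. By Lemma 1 the machine is synchronizable.

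The machine is thus synchronizable exactly when the $B_i$ accept no common word. That problem is PSPACE-hard by [8], since PSPACE is closed under complement. This completes the proof of the Theorem. ∎
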